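\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newenvironment{proof}[1]{\medskip\noindent\textbf{Proof of #1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title{Zipf's law for prizes:\\ Robust all-pay contests with heterogeneous agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A principal allocates a prize budget in an all-pay contest among $n$ agents who may differ in their convex costs of effort and in their loss aversion. She knows neither the agents' types nor the distributions from which they are independently drawn. We show that the largest share of full-information effort she can guarantee is asymptotically $\ln\ln n/\ln n$. One explicit schedule, with prizes roughly inversely proportional to rank, attains this share in every equilibrium and for any fixed bound on loss aversion. This shape is also necessary: every asymptotically optimal schedule pays a fraction $\beta+o(1)$ of the budget to the top $n^\beta$ ranks. Under moderate loss aversion, we determine the guarantee of every prize schedule, for every $n$, up to an absolute constant, and show that a principal who knows the type distributions can secure a constant share.
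\end{abstract}

\section{Introduction}

The prizes in a contest are usually announced before the organizer learns much about the field. A sales competition may turn out to be a race between two stars, or it may engage hundreds of comparable employees, each of whom can do only a little more. These situations call for opposite designs. With private abilities and linear costs, the winner should take the whole budget \citep{MS}. With identical agents and convex costs, everyone except the last should receive the same prize \citep{FNS}. \citet{RW26} show that the second, ``punish-the-bottom,'' structure survives loss aversion and ambiguity about the cost function. Their manager, however, is certain that all agents are identical. How should a manager set prizes if she does not know whether her agents are alike?

We answer this question for arbitrary heterogeneity in costs. Each agent has a convex cost function and a degree of loss aversion. These types are independent, but they need not be identically distributed, one-dimensional, or ordered. The manager evaluates a schedule by its worst equilibrium in the worst environment, relative to one of two benchmarks. The first is the effort her budget could buy if she observed all costs, subject to a restriction that discounts a lone superstar. The second, for symmetric environments, is the effort under the best prize schedule for the true type distribution.

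Both benchmarks lead to the same answer. The best guarantee is asymptotically $\ln\ln n/\ln n$, with leading constant one. It is attained by prizes that follow \emph{Zipf's law}, $v_r\propto 1/r$, modified at the first few ranks. Conversely, every asymptotically optimal schedule spreads the budget evenly over the logarithm of rank. By comparison, winner-take-all guarantees at most $1/n$, and punish-the-bottom guarantees nothing.

To see where Zipf's law comes from, suppose that about $k$ agents are able to compete and that each has a limited capacity. Prizes for ranks far below $k$ are wasted on agents who cannot work. Large prizes for ranks far above $k$ are wasted on agents who are already at capacity. Only money spent on ranks of roughly the order of $k$ is effective. Since $k$ is unknown, every order of magnitude must receive the same part of the budget, which is what $v_r\propto 1/r$ does.

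The harder step is to show that no other environment is worse than these. Equilibria of asymmetric contests with many prizes are rarely tractable, and under strong loss aversion an agent may dislike a better lottery over ranks. We therefore do not solve for equilibrium. We use only the fact that each agent declines to overtake those ahead of her. This reveals that their effort levels would be costly for her, and convexity turns these revealed costs into a bound on the effort that \emph{any} use of the budget could buy.

For managers, the advice is to pay prizes deep into the field and to let them fall in inverse proportion to rank. If agents may be strongly loss averse, the first prizes should also be kept close together. Power laws are in fact a good description of payouts in large tournaments, and have been adopted as a design rule on empirical grounds \citep{MST}. Our results give an incentive rationale for this practice and identify the exponent.

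\paragraph{Related literature}
Optimal prizes for known primitives are studied by \citet{MS}, \citet{FNS}, \citet{BG}, and \citet{GHS}. With private information and convex costs, \citet{OS} characterize optimal prizes in large contests, and \citet{Zhang} characterizes optimal mechanisms. Their solutions depend on the cost function and the distribution of abilities.

We take preferences, voluntary entry, and the equilibrium concept from \citet{RW26}. They consider identical agents, impose a different productivity constraint, and select the best symmetric equilibrium. \citet{DR} study ambiguity about performance noise. Their robust prizes are logarithmic in rank, which is much flatter than Zipf's law. The closest earlier guarantee for heterogeneous agents is due to \citet{GOS}, who show that equal prizes for the top quarter of the agents are within a constant factor of optimal. They assume identically distributed abilities with a monotone hazard rate and a common power cost with exponent at least two. We drop all of these assumptions and find the sharp guarantee. \citet{GK} study approximately optimal prizes for agents who choose only whether to participate.

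Several of our tools come from algorithmic mechanism design. Comparing outcomes with the best purchase under a budget follows \citet{Singer}, and requiring the benchmark to rely on at least two agents follows \citet{Goldberg}. Hedging across geometric scales at a logarithmic loss appears in \citet{HR}. Bounding all equilibria through well-chosen deviations is the approach of \citet{ST} and \citet{HHT}.

\bigskip

Section \ref{sec:model} describes the model, and Section \ref{sec:main} states the results. Section \ref{sec:bounds} derives the effort bound on which the proofs rest. Section \ref{sec:moderate} applies it to arbitrary schedules under moderate loss aversion, and Section \ref{sec:robust} solves the robust design problem. Section \ref{sec:conclusions} concludes. Appendix \ref{app:proofs} contains the remaining proofs, and Appendix \ref{app:existence} treats equilibrium existence.

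\section{The model}
\label{sec:model}

There are $n\ge2$ agents. Agent $i$ privately observes her type $(c_i,\theta_i)$. The cost function $c_i:\mathbb R_+\to\mathbb R_+$ is continuous, strictly increasing, and convex, with $c_i(0)=0$. The loss aversion parameter $\theta_i$ lies in $[0,\theta]$, where $\theta\ge0$ is a fixed bound. Types are independent across agents. An \emph{environment} $I$ lists the $n$ type distributions, which the agents know. It is \emph{symmetric} if these distributions coincide. Degenerate distributions give contests with complete information.

Let $\mathcal V$ be the set of prize schedules $\bv$ with $v_1\ge\dots\ge v_n\ge0$, $v_1>v_n$, and $\sum_rv_r=1$. Write $d_r=v_r-v_{r+1}$, with $v_{n+1}=0$, so that $\sum_rrd_r=1$. The agents move simultaneously. Each either stays out, with zero effort and zero utility, or enters with an effort $e_i\ge0$. Entrants are ranked by effort, with ties broken uniformly at random.

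An entrant who is ranked $r$ or better with probability $P_r$ obtains utility $B-c_i(e_i)$, where her \emph{benefit} is
\begin{equation}
\label{benefit}
B=\sum_{r=1}^nd_r\psi_i(P_r)=\E[V]-\frac{\theta_i}{2}\E|V-V'|,\qquad \psi_i(P)=P-\theta_iP(1-P).
\end{equation}
Here $V$ is her prize and $V'$ is an independent copy of it. This is the choice-acclimating utility of \citet{KR}, and $\theta_i=0$ gives standard preferences. The function $\psi_i$ is convex and satisfies
\begin{equation}
\label{psi}
1-(1+\theta)(1-P)\le\psi_i(P)\le P.
\end{equation}
Loss aversion is \emph{moderate} if $\theta\le1$. In that case $\psi_i$ is strictly increasing on $[0,1]$ and $\psi_i(P)\ge P^2$.

A strategy maps types to distributions over actions. An \emph{equilibrium} is a strategy profile in which, almost surely, each agent's realized action maximizes her utility given her type. Thus, as in \citet{RW26}, expectations acclimate to the realized action. We write $M=\E\sum_ie_i$ for total expected effort in an equilibrium.

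We now define the benchmarks. A \emph{plan} assigns efforts $a_1,\dots,a_n\ge0$, possibly at random, as a function of the type profile, subject only to
\[
\E\sum_ic_i(a_i)\le1 .
\]
Expected costs cannot exceed expected prizes, so the efforts in any equilibrium form a plan. No schedule can guarantee a positive share of the best plan, because an agent who is far stronger than everyone else has no reason to work hard in a contest. We therefore call a plan \emph{contested} if there is a constant $\bar a$ such that $a_i\le\bar a$ for all $i$ and $\sum_i\Pr(a_i=\bar a)\ge2$. Any plan becomes contested once it is truncated at the highest effort level that at least two agents reach on average.

Let $F(I)$ be the supremum of $\E\sum_ia_i$ over contested plans. For symmetric $I$, let $S(I)$ be the supremum of total expected effort over all schedules in $\mathcal V$ and their symmetric equilibria.

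\begin{definition}
The \emph{guarantee} $W(\bv)$ is the largest $w\in[0,1]$ such that $M\ge wF(I)$ in every equilibrium under $\bv$ in every environment $I$. The \emph{symmetric guarantee} $W_s(\bv)$ is the largest $w\in[0,1]$ such that $M\ge wS(I)$ in every symmetric equilibrium under $\bv$ in every symmetric environment $I$.
\end{definition}

A change in the units of effort scales $M$ and $F$ by the same factor. Hence $AW(\bv)$ is also the worst-case total effort of a principal who knows only the productivity bound $F(I)\ge A$.

\section{Robust prizes: main result}
\label{sec:main}

For $n\ge3$, let $\rho_n=\ln\ln n/\ln n$, $R=\lceil\ln\ln n\rceil$, and $L=\sqrt{\ln n}$. Define the schedule $\bv^*$ by
\begin{equation}
\label{zipf}
v_r^*=f(r),\qquad f(x)=\frac1Z\left[\frac{1}{x+R}+\frac{L}{(x+R)^2}\right],
\end{equation}
where $Z=\ln n+O(L)$ makes the prizes sum to one. This schedule depends only on $n$. We write $x_n\sim y_n$ if $x_n/y_n\to1$.

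\begin{theorem}[Zipf's law for robust prizes]
\label{thm:main}
Fix any $\theta\ge0$ and let $n\to\infty$.
\begin{enumerate}
\item[(i)] The schedule $\bv^*$ is asymptotically optimal for both benchmarks:
\[
W(\bv^*)\sim\sup_{\bv\in\mathcal V}W(\bv)\sim\rho_n,\qquad W_s(\bv^*)\sim\sup_{\bv\in\mathcal V}W_s(\bv)\sim\rho_n .
\]
\item[(ii)] If a sequence of schedules $\bv^n$ satisfies $W(\bv^n)\sim\rho_n$ or $W_s(\bv^n)\sim\rho_n$, then
\[
\sum_{r\le n^\beta}v^n_r\to\beta\qquad\text{for every }\beta\in(0,1).
\]
\end{enumerate}
\end{theorem}

The upper bound uses only symmetric environments with two loss-neutral types whose costs are proportional. To first order, therefore, asymmetry, multidimensional types, adverse equilibrium selection, and loss aversion cause no further loss. The second term in (\ref{zipf}) takes a vanishing part of the budget and keeps incentives strong when there are only a few contenders. The shift $R$ protects against loss aversion.

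The guarantees apply to every equilibrium that exists. Appendix \ref{app:existence} proves existence for finite type spaces when $\theta\le1$. For $\theta>1$ and large $n$, it shows that a small random shift of ranks in $\bv^*$ ensures existence and preserves the asymptotic guarantee.

The next two results hold for contests of every size. For $k=2,\dots,n$, let
\[
\gamma_k(\bv)=\sum_{r<k}\min\Big\{v_r-v_k,\frac1k\Big\},\qquad\gamma(\bv)=\min_{2\le k\le n}\gamma_k(\bv).
\]

\begin{theorem}[The guarantee of an arbitrary schedule]
\label{thm:formula}
There is an absolute constant $C$ such that, for all $\theta\le1$, $n\ge2$, and $\bv\in\mathcal V$,
\[
\gamma(\bv)/C\le W(\bv)\le\gamma(\bv)\qquad\text{and}\qquad W_s(\bv)\ge\gamma(\bv)/C .
\]
The inequality $W(\bv)\le\gamma(\bv)$ holds for every $\theta$.
\end{theorem}

\begin{corollary}[Familiar schedules]
\label{cor:examples}
Let $\theta\le1$. Then $W(\bv)=0$ whenever $v_1=v_2$, which includes punish-the-bottom for $n\ge3$. For winner-take-all, $W(\bv)$ is of order $1/n$. For $v_r\propto r^{-\alpha}$ with $\alpha>0$, it is of order $1/\ln n$ if $\alpha=1$, and is $O(n^{-\nu})$ for some $\nu>0$ otherwise.
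\end{corollary}

\begin{theorem}[An informed principal]
\label{thm:informed}
There is an absolute constant $C$ such that, for all $\theta\le1$, $n\ge2$, and every environment $I$, some $\bv\in\mathcal V$ yields $M\ge F(I)/C$ in every equilibrium.
\end{theorem}

Thus, rewarding ranks alone costs at most a constant factor relative to the best contested plan. The factor $\ln n/\ln\ln n$ in Theorem \ref{thm:main} arises from having to choose the prizes without knowing the environment.

Finally, strong loss aversion forces the principal to compress the top of the schedule.

\begin{proposition}
\label{prop:compress}
If $\theta>0$ and $v_2<(1-4/\theta)v_1$, then $W(\bv)\le2/n$.
\end{proposition}

In particular, the unshifted schedule $v_r\propto1/r$ fails when $\theta>8$.

\section{Effort in an arbitrary equilibrium}
\label{sec:bounds}

Fix an environment, a schedule, and an equilibrium. We may assume $M<\infty$, since otherwise all lower bounds on $M$ are trivial. Statements about an agent's realized type and action are understood to hold almost surely.

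\subsection{Positions and deviations}

Let $\alpha_i$ be the action of agent $i$, with staying out ordered below zero effort. For an action $\alpha$, put
\[
p(\alpha)=\sum_{j=1}^n\Pr(\alpha_j>\alpha),\qquad q(\alpha)=\sum_{j=1}^n\Pr(\alpha_j\ge\alpha).
\]
Draw the \emph{position} $u_i$ uniformly from the \emph{tie interval} $[p(\alpha_i),q(\alpha_i)]$, independently across agents. This is the randomized probability integral transform of the pooled distribution of actions, so
\begin{equation}
\label{uniform}
\sum_i\Pr(u_i\le u)=u,\qquad u\in[0,n].
\end{equation}
Positions are independent and atomless. Ranking agents by position, smallest first, reproduces the contest ranking, including its tie-breaking.

Let $N_i(u)$ be the number of rivals $j\ne i$ with $u_j<u$. It is a sum of independent Bernoulli variables. Its mean $m_i(u)$ satisfies $u-1\le m_i(u)\le u$ and is affine on each tie interval. In a symmetric equilibrium of a symmetric environment, $m_i(u)=(n-1)u/n\ge u/2$. Given her type and action, an entrant's rank is distributed as $1+N_i(u)$, with $u$ uniform on her tie interval. Let $P_{ir}$ and $B_i$ be her cumulative rank probabilities and her benefit. For a nonparticipant, set $P_{ir}=B_i=0$.

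For $s>0$, the effort needed to reach position $s$ is $y(s)=\min\{e\ge0:p(e)\le s\}$. This function is decreasing and vanishes for $s\ge n$. Since $y(s)>e$ if and only if $s<p(e)$,
\begin{equation}
\label{quantile}
\int_0^\infty y(s)\dd s=M,\qquad sy(s)\le M .
\end{equation}
The definitions also give $y(s)\ge e_i$ for $s<u_i$, and $y(s)\le e_i$ for $s>u_i$.

Suppose agent $i$ deviates to an effort that decreases to $y(s)$ from above. Her rank converges in distribution to $1+N$, where $N$ counts the rivals whose effort exceeds $y(s)$. This is a sum of independent Bernoulli variables with $\E N\le s$. Let $\hat B_i(s)$ be the benefit of the limiting lottery. Since the deviation is unprofitable,
\begin{equation}
\label{deviation}
c_i(y(s))\ge c_i(y(s))-c_i(e_i)\ge\hat B_i(s)-B_i\qquad\text{for all }s>0 .
\end{equation}
Ties cannot make an agent's prospects much better than her position suggests.

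\begin{lemma}
\label{lem:ranks}
For all $i$ and $r$, $P_{i1}\le1-\frac14\min\{1,m_i(u_i)\}$ and $P_{ir}\le4r/u_i$.
\end{lemma}

\subsection{From revealed costs to total effort}

We will use (\ref{deviation}) to verify two conditions for all agents, with constants $K\ge1$, $U\ge2$, $G>0$, and $\kappa,\delta\in(0,1]$:
\begin{align}
\int_{u_i/K}^nc_i(y(s))\dd s&\ge G&&\text{whenever }u_i\ge U,\tag{C1}\label{C1}\\
c_i(y(\kappa\mu))&\ge\delta\mu&&\text{whenever }0<\mu\le\min\{1,m_i(u_i)\}.\tag{C2}\label{C2}
\end{align}
When we compare the equilibrium with a plan, both are evaluated at the same type profile. The following lemma is the central step.

\begin{lemma}[Agents away from the top]
\label{lem:bulk}
Under (\ref{C1}), every plan satisfies
\[
\E\sum_ia_i\one\{u_i\ge U\}\le(K+1/G)M .
\]
\end{lemma}

To prove it, suppose $u_i\ge U$ and $a_i>y(u_i/K)$. For every $s\ge u_i/K$ we then have $y(s)<a_i$, so convexity gives $c_i(y(s))\le c_i(a_i)y(s)/a_i$. Integrating over $s$ yields $G\le c_i(a_i)M/a_i$. Consequently, whenever $u_i\ge U$,
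\[
a_i\le y(u_i/K)+c_i(a_i)M/G .
\]
Now sum over agents and take expectations. The first term contributes at most $\int_0^ny(u/K)\dd u\le KM$ by (\ref{uniform}). The second contributes at most $M/G$ because the plan respects the budget. This proves the lemma.

Agents near the top have few rivals left to overtake. This is the only part of the bound in which the choice of benchmark matters.

\begin{lemma}[Agents near the top]
\label{lem:top}
Suppose (\ref{C2}) holds.
\begin{enumerate}
\item[(i)] Every plan satisfies $\E\sum_ia_i\one\{3/2\le u_i<U\}\le(2U+4/\delta)M/\kappa$.
\item[(ii)] Every contested plan satisfies $\bar a\le10M/(\kappa\delta)$.
\item[(iii)] Let the environment and the equilibrium be symmetric. If $e_i'$ are the efforts in a symmetric equilibrium under any $\bv'\in\mathcal V$, then $\E\sum_ie_i'\one\{u_i<3/2\}\le96(1+\theta)M/(\kappa\delta)$.
\end{enumerate}
\end{lemma}

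In a contested plan, agents with $u_i<3/2$ contribute at most $3\bar a/2$ by (\ref{uniform}). Adding the three ranges of positions gives the following bound.

\begin{proposition}
\label{prop:bound}
If (\ref{C1}) and (\ref{C2}) hold, then
\[
F(I)\le\left[K+\frac1G+\frac{2U}{\kappa}+\frac{100(1+\theta)}{\kappa\delta}\right]M .
\]
If the environment and the equilibrium are symmetric, the same bound holds for $S(I)$.
\end{proposition}

\section{Moderate loss aversion}
\label{sec:moderate}

When $\theta\le1$, moving up raises every term of the sum in (\ref{benefit}). We can therefore count only the prize differentials that a deviation is likely to gain.

\begin{lemma}
\label{lem:moderate}
Let $\theta\le1$. In every equilibrium under a schedule with $d_1>0$, condition (\ref{C2}) holds with $\kappa=1/16$ and $\delta=d_1/8$. Moreover, for all $s>0$,
\begin{equation}
\label{gain}
c_i(y(s))\ge\frac12\sum_{8s\le r\le u_i/16}d_r .
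\end{equation}
\end{lemma}

The matching upper bound uses costs that are linear up to a capacity and steep thereafter. For $k>0$ and $\eps\in(0,1)$, let
\begin{equation}
\label{capacity}
c^{k,\eps}(e)=\max\Big\{e,\ \frac1k+\frac1\eps\Big(e-\frac1k\Big)\Big\}.
\end{equation}

\begin{lemma}
\label{lem:gamma}
For all $\theta\ge0$, $\bv\in\mathcal V$, and $k=2,\dots,n$, we have $W(\bv)\le\gamma_k(\bv)$.
\end{lemma}

\begin{proof}{Theorem \ref{thm:formula}}
The upper bound is Lemma \ref{lem:gamma}. For the lower bounds, suppose $\gamma=\gamma(\bv)>0$, and note that $\gamma\le d_1\le1$. For any real $t\in[0,k]$,
\[
\gamma_k(\bv)=\int_0^k\min\{v_{\lceil x\rceil}-v_k,1/k\}\dd x\le\frac tk+\sum_{r<k}(r-t)^+d_r .
\]
Given $u_i\ge16$, take $k=\lfloor u_i/16\rfloor+1\in[2,n]$ and $t=\gamma u_i/32\le\gamma k/2$. By (\ref{gain}),
\[
\int_{t/8}^nc_i(y(s))\dd s\ge\frac1{16}\sum_{r<k}(r-t)^+d_r\ge\frac{\gamma}{32}.
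\]
Thus (\ref{C1}) holds with $U=16$, $K=256/\gamma$, and $G=\gamma/32$. With $\kappa$ and $\delta$ from Lemma \ref{lem:moderate}, the bracket in Proposition \ref{prop:bound} is at most $C/\gamma$.
\end{proof}

Theorem \ref{thm:informed} also follows from Lemma \ref{lem:moderate}. The informed principal divides a nearly optimal plan into groups of geometrically increasing size and finances one prize differential with the cost of each group. Appendix \ref{app:proofs} gives the proof.

\section{Robust design under arbitrary loss aversion}
\label{sec:robust}

\subsection{The guarantee of Zipf prizes}

Under strong loss aversion, a deviation may be unattractive because it is risky, and agents may pool or stay out. The shift $R$ addresses these problems by making the risk in every tie-free lottery small relative to its mean.

\begin{lemma}[Prize risk is small]
\label{lem:risk}
Let $R>3$, and let $\phi$ be a mixture, with nonnegative weights, of functions $(x+w)^{-j}$ with $j\in\{1,2,3\}$ and $w\ge R$. If $X$ is a sum of independent Bernoulli variables with mean $m$, then
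\[
\E|\phi(X)-\phi(m)|\le\eta\,\phi(m),\qquad\text{where }\eta=(1-3/R)^{-3}-1+\frac{3}{2\sqrt R}.
\]
\end{lemma}

Since $\eta\to0$ as $n\to\infty$, a deviating agent is almost risk neutral. Wide pools then cannot be sustained, and we obtain the following bounds.

\begin{lemma}[Revealed costs under Zipf prizes]
\label{lem:zipf}
Fix $\theta$. There is a sequence $\eps_n\to0$ such that, for all large $n$, the following holds in every equilibrium under $\bv^*$ in every environment. Condition (\ref{C2}) is satisfied with $\kappa=1/(8+8\theta)$ and $1/\delta=O(R^3L)$, and
\begin{equation}
\label{revealed}
c_i(y(s))\ge\frac1Z\left[\frac{1-\eps_n}{s+3R}-\frac{10}{u_i}\right]\qquad\text{whenever }u_i\ge L\text{ and }s>0 .
\end{equation}
\end{lemma}

Set $K=\ln n/R^3$ and $U=3KR$, so that $U\ge L$ for large $n$. If $u_i\ge U$, then $u_i/K+3R\le2u_i/K$. Integrating (\ref{revealed}) from $u_i/K$ to $u_i$ gives (\ref{C1}) with
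\[
G=\frac{(1-\eps_n)\ln(K/2)-10}{Z}\sim\rho_n .
\]
Each of $K$, $U$, and $1/\delta$ is $o(1/\rho_n)$. Proposition \ref{prop:bound} therefore yields
\begin{equation}
\label{lower}
\min\{W(\bv^*),W_s(\bv^*)\}\ge(1-o(1))\rho_n .
\end{equation}

\subsection{Least favorable environments}

For $\bv\in\mathcal V$ and $u\in[0,n]$, let $h(u)=\E[v_{1+X}]$, where $X\sim\mathrm{Binomial}(n-1,u/n)$. This is the expected prize at position $u$ when positions are independent and uniform on $[0,n]$. The function $h$ is continuous and strictly decreasing, and $\int_0^nh(u)\dd u=1$. For real $k\in(0,n]$, define
\[
g_k(\bv)=\int_0^k\min\{h(u)-h(k),1/k\}\dd u .
\]
This is the limit of total effort when $k$ agents are able to compete on average, each with capacity $1/k$.

\begin{lemma}[Two-type environments]
\label{lem:twotype}
Uniformly over $\bv\in\mathcal V$ and $k\in[\ln n,n]$,
\[
\max\{W(\bv),W_s(\bv)\}\le(1+o(1))\,g_k(\bv).
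\]
\end{lemma}

\begin{lemma}[Averaging over scales]
\label{lem:average}
For $n\ge3$ and $1\le k_0<k_1\le n$,
\[
\int_{k_0}^{k_1}g_k(\bv)\frac{\dd k}{k}\le2+\ln\ln n\int_{k_0}^{k_1}h(u)\dd u .
\]
\end{lemma}

\begin{proof}{Theorem \ref{thm:main}}
By Lemmas \ref{lem:twotype} and \ref{lem:average}, for $\ln n\le k_0<k_1\le n$,
\begin{equation}
\label{window}
\max\{W(\bv),W_s(\bv)\}\,\ln\frac{k_1}{k_0}\le(1+o(1))\left[2+\ln\ln n\int_{k_0}^{k_1}h(u)\dd u\right].
\end{equation}
Taking $k_0=\ln n$ and $k_1=n$ bounds both guarantees by $(1+o(1))\rho_n$, uniformly in $\bv$. Together with (\ref{lower}), this proves (i).

For (ii), let $k=\lfloor n^\beta\rfloor$ and apply (\ref{window}) to $\bv^n$ on $[\ln n,k]$ and on $[k,n]$. This gives $\int_0^kh\ge\beta-o(1)$ and $\int_k^nh\ge1-\beta-o(1)$. The two integrals sum to one, so $\int_0^kh\to\beta$.

Let $T(j)=\sum_{r\le j}v^n_r$. The integral $\int_0^kh$ is the expected payment to agents with positions below $k$. It therefore equals $\E[T(J)]$, where $J\sim\mathrm{Binomial}(n,k/n)$. Since prizes are decreasing and sum to one, $|T(j)-T(k)|\le|j-k|/k$. Hence $|\int_0^kh-T(k)|\le k^{-1/2}$, and $T(k)\to\beta$.
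\end{proof}

\section{Conclusions}
\label{sec:conclusions}

A principal who does not know how her agents differ must hedge against the number of serious contenders. Zipf prizes provide this hedge, and in large contests no other feature of the environment lowers their guarantee to first order. Loss aversion leaves the overall shape of the schedule intact, but it limits the gap between the first two prizes.

The convergence in Theorem \ref{thm:main} is slow, and we have not optimized the constants in Theorems \ref{thm:formula} and \ref{thm:informed}. For a given $n$ and moderate loss aversion, maximizing $\gamma$ is a linear program whose solution is optimal for $W$ up to an absolute constant. The exact optimum in small contests remains open, as does robust design with correlated types or noisy performance.

\appendix

\section{Proofs}
\label{app:proofs}

We use two elementary facts. First, by convexity, any cost function satisfies
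\begin{equation}
\label{convex}
c(e)\ge x>0\quad\Longrightarrow\quad a\le e\max\{1,c(a)/x\}\quad\text{for all }a\ge0 .
\end{equation}
Second, let $X$ be a sum of independent Bernoulli variables with mean $m$, so that $\E(1-t)^X\le e^{-mt}$ for $t\in[0,1]$. For an integer $j\ge1$ and $w\ge0$ with $m+w>0$, the beta integral gives
\begin{equation}
\label{moment}
\E\frac{1}{(X+w+1)\cdots(X+w+j)}=\frac{1}{(j-1)!}\int_0^1t^{j-1}\E(1-t)^{X+w}\dd t\le\frac{1}{(m+w)^j}.
\end{equation}

\begin{proof}{Lemma \ref{lem:ranks}}
Both claims are trivial for a nonparticipant. Consider an entrant with tie interval $[p,q]$. The probability $1-P_{i1}$ is the average over this interval of $\Pr(N_i(u)\ge1)\ge1-e^{-m_i(u)}$. The last function is nonnegative and concave on $[p,q]$, so its average is at least half its value at $u_i$. The first claim follows from $1-e^{-m}\ge\frac12\min\{1,m\}$.

By (\ref{moment}) with $j=2$ and $w=0$, Markov's inequality gives $\Pr(N_i(u)<r)\le r(r+1)/(u-1)^2$ for $u>1$. Hence
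\[
\int_0^n\Pr(N_i(u)<r)\dd u\le1+2\sqrt{r(r+1)}\le4r .
\]
The integrand is decreasing. Its average over $[p,q]$, which is $P_{ir}$, is therefore at most its average over $[0,q]$. Thus $P_{ir}\le4r/q\le4r/u_i$.
\end{proof}

\begin{proof}{Lemma \ref{lem:top}}
Let $\bar y=y(\kappa/2)$, so that $\bar y\le2M/\kappa$ by (\ref{quantile}). If $u_i\ge3/2$, then $m_i(u_i)\ge1/2$, and (\ref{C2}) gives $c_i(\bar y)\ge\delta/2$. By (\ref{convex}),
\begin{equation}
\label{middle}
a_i\le\bar y\,[1+2c_i(a_i)/\delta]\qquad\text{whenever }u_i\ge3/2 .
\end{equation}
Summing over agents with $3/2\le u_i<U$ and using (\ref{uniform}) proves (i).

For (ii), let $\omega=\sum_i\Pr(a_i=\bar a,\ u_i\ge3/2)\ge2-3/2=1/2$. Summing (\ref{middle}) over these events gives $\omega\bar a\le\bar y(\omega+2/\delta)$. Hence $\bar a\le\bar y(1+4/\delta)\le10M/(\kappa\delta)$.

For (iii), let primes refer to the second equilibrium, and put $z(s)=y'(s)\one\{s\le1\}$. Fix $s\in(0,1]$. By symmetry, $\Pr(u_i'<s)=s/n$ exceeds $\Pr(u_i<s/2)=s/(2n)$. With positive probability, therefore, $u_i'<s$ and $u_i\ge s/2$. Take a realization in this event. Then $e_i'\ge z(s)$, and we claim that
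\begin{equation}
\label{increment}
c_i\big(z(s)-z(2s)\big)\le2(1+\theta)s .
\end{equation}
If $s>1/2$, this follows from $c_i(e_i')\le1$. If $s\le1/2$, the deviation to position $2s$ wins first place with probability at least $1-2s$. By (\ref{psi}), $\hat B_i'(2s)\ge v_1'[1-2(1+\theta)s]$, while $B_i'\le v_1'\le1$. Thus (\ref{deviation}) gives $c_i(e_i')-c_i(z(2s))\le2(1+\theta)s$, and (\ref{increment}) follows because $c_i$ is increasing and superadditive.

In the first equilibrium, the same agent has $m_i(u_i)\ge s/4$, so $c_i(y(\kappa s/4))\ge\delta s/4$. Combining this with (\ref{increment}) and (\ref{convex}) gives the deterministic inequality
\[
z(s)-z(2s)\le\frac{8(1+\theta)}{\delta}\,y(\kappa s/4).
\]
Since $z(s)=\sum_{j\ge0}[z(2^js)-z(2^{j+1}s)]$ and all terms are nonnegative,
\[
\int_0^1z(s)\dd s=2\int_0^1[z(s)-z(2s)]\dd s\le\frac{64(1+\theta)}{\kappa\delta}M .
\]
Finally, $e_i'\le z(1)+(e_i'-z(1))^+$, and hence
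\[
\E\sum_ie_i'\one\{u_i<3/2\}\le\frac32z(1)+\int_0^1[z(s)-z(1)]\dd s\le\frac32\int_0^1z(s)\dd s ,
\]
which proves (iii).
\end{proof}

\begin{proof}{Lemma \ref{lem:moderate}}
Let $\hat P_r$ be the cumulative rank probabilities after the deviation to position $s$. By Markov's inequality, $\hat P_r\ge1-s/r$. If $s<u_i$, then $y(s)\ge e_i$, so $\hat P_r\ge P_{ir}$ for all $r$. Every term in
\[
\hat B_i(s)-B_i=\sum_rd_r[\psi_i(\hat P_r)-\psi_i(P_{ir})]
\]
is then nonnegative and at least $d_r(\hat P_r^2-P_{ir})$.

For (\ref{C2}), take $s=\mu/16<u_i$. By Lemma \ref{lem:ranks}, the first term is at least $d_1[(1-\mu/8)-(1-\mu/4)]=d_1\mu/8$. For (\ref{gain}), we may assume that the sum is nonempty, so $s<u_i$. If $8s\le r\le u_i/16$, then $\hat P_r\ge7/8$ and $P_{ir}\le1/4$, so the $r$th term is at least $d_r/2$. Both claims now follow from (\ref{deviation}).
\end{proof}

\begin{proof}{Lemma \ref{lem:gamma}}
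Let $t<k$ be the number of ranks $r$ with $v_r-v_k\ge1/k$. Then $\gamma_k(\bv)=t/k+\sum_{t<r\le k}(v_r-v_k)$, and $d_t>0$ if $t\ge1$. Take $\eps\le1/(2k)$ and put $b=1/k+2\eps\le1$.

Consider loss-neutral agents with complete information. There are $t$ strong agents with cost $\max\{\eps e,\ \eps b+(e-b)/\eps\}$, $k-t$ middle agents with cost $c^{k,\eps}$, and $n-k$ weak agents with cost $e/\eps$. Assigning effort $1/k$ to all strong and middle agents shows that $F(I)\ge1$. An equilibrium exists by Proposition \ref{prop:existence}. Nobody spends more than one, so efforts in the three groups are at most $1/k+3\eps$, $1/k+\eps$, and $\eps$, respectively.

A strong agent can replace her action by entry with effort $\max\{e_i,b\}$, at an extra cost of at most $\eps$. This never lowers her prize, and it raises her prize by at least $d_t$ whenever she would have missed the top $t$ prizes. Hence the strong agents receive the top $t$ prizes with probability $1-O(\eps)$. The middle agents' expected prizes therefore total at most $\sum_{t<r\le k}v_r+O(\eps)$.

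Each middle agent can secure utility $v_k-2\eps$ with effort $2\eps$, and her effort never exceeds her cost. The middle agents' total expected effort is thus at most $\sum_{t<r\le k}(v_r-v_k)+O(\eps)$. Adding the other two groups gives $M\le\gamma_k(\bv)+O(\eps)$. Let $\eps\to0$.
\end{proof}

\begin{proof}{Corollary \ref{cor:examples}}
If $v_1=v_2$, then $\gamma_2=0$. For winner-take-all, $\gamma_k=1/k$. For $v_r=1/(rH_n)$, where $H_n=\sum_{r\le n}1/r$, we have $\gamma_2=1/(2H_n)$, and the terms with $r\le k/2$ give $\gamma_k\ge1/(3H_n)$ for all $k$. If $\alpha<1$, then $\gamma_2=O(n^{\alpha-1})$. If $\alpha>1$, then $\gamma_n\le\sum_r\min\{r^{-\alpha},1/n\}=O(n^{1/\alpha-1})$.
\end{proof}

\begin{proof}{Theorem \ref{thm:informed}}
By Markov's inequality, every contested plan satisfies $\sum_i\Pr(c_i(\bar a)\le1)\ge1$. This bounds $\bar a$, so $F(I)<\infty$. Choose a contested plan with $\E\sum_ia_i\ge F(I)/2$. Construct positions $w_i$ and a quantile function $z$ from the efforts $a_i$ as in Section \ref{sec:bounds}. Properties (\ref{uniform}) and (\ref{quantile}), and the implication $w_i<s\Rightarrow a_i\ge z(s)$, do not require independence.

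For $j\ge6$ with $2^j\le n$, let $A_{ij}=\{2^{j-1}\le w_i<2^j\}$ and $b_j=\E\sum_ic_i(a_i)\one_{A_{ij}}$. Then $\sum_jb_j\le1$. Place a prize differential $2^{5-j}b_j$ at rank $2^{j-6}$. These differentials use at most half of the budget. Add the remainder to $d_1$.

Consider any equilibrium under this schedule. By (\ref{uniform}), $\sum_i\Pr(A_{ij},\ u_i\ge2^{j-2})\ge2^{j-2}$. Hence, with positive probability, some agent in such an event has $c_i(a_i)\le2^{2-j}b_j$. For this agent, (\ref{gain}) gives $c_i(y(2^{j-9}))\ge2^{4-j}b_j\ge c_i(a_i)$. Therefore $y(2^{j-9})\ge a_i\ge z(2^j)$, and
\[
\frac{F(I)}2\le\int_0^nz(s)\dd s\le64\bar a+\sum_j2^jy(2^{j-9})\le64\bar a+2^{10}M .
\]
Since $d_1\ge1/2$, Lemmas \ref{lem:moderate} and \ref{lem:top}(ii) give $\bar a\le2560M$.
\end{proof}

\begin{proof}{Lemma \ref{lem:risk}}
It suffices to consider $\phi(x)=(x+w)^{-j}$. Applying (\ref{moment}) with $w-j$ in place of $w$ gives $\E\phi(X)\le(m+w-j)^{-j}\le(1-3/R)^{-3}\phi(m)$. By convexity of $\phi$ and $\mathrm{Var}(X)\le m$,
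\[
2\E[\phi(m)-\phi(X)]^+\le2|\phi'(m)|\,\E(X-m)^+\le\frac{3\sqrt m}{m+w}\,\phi(m)\le\frac{3\phi(m)}{2\sqrt R}.
\]
The result follows from the identity $|x|=x+2(-x)^+$.
\end{proof}

\begin{proof}{Lemma \ref{lem:zipf}}
Since $f$ is convex, $d_r\le d_1$ for $r<n$. With $N$ as in the definition of $\hat B_i(s)$, inequality (\ref{psi}) gives
\[
\hat B_i(s)\ge v_1^*-(1+\theta)\sum_{r<n}d_r\Pr(N\ge r)\ge v_1^*-(1+\theta)d_1s .
\]
By Lemma \ref{lem:ranks}, $B_i\le v_1^*-d_1\mu/4$ for $\mu\le\min\{1,m_i(u_i)\}$. Thus (\ref{deviation}) implies (\ref{C2}) with $\kappa=1/(8+8\theta)$ and $\delta=d_1/8$. Moreover, $d_1\ge2L/[Z(R+2)^3]$, so $1/\delta=O(R^3L)$.

We turn to (\ref{revealed}). Note that $(x+R)f(x)$ is decreasing and $(x+R)^2f(x)$ is increasing. Define $\eps_n\to0$ by $1-\eps_n=(1-\theta\eta)R^2/(R+1)^2$, and take $n$ large enough that $\eta\le1/4$ and $(1-\eps_n)/(1+\eta)>\ln2$.

Consider a rank $X=1+N$, where $N$ is any sum of independent Bernoulli variables with mean at most $s\ge0$. Lemma \ref{lem:risk} applies to $X$, since the constant is a degenerate Bernoulli variable. By Jensen's inequality and the triangle inequality, the benefit of this lottery is at least
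\begin{equation}
\label{tiefree}
\E f(X)-\theta\,\E|f(X)-f(\E X)|\ge(1-\theta\eta)f(1+s)\ge(1-\eps_n)f(s).
\end{equation}
In particular, $\hat B_i(s)\ge(1-\eps_n)/[Z(s+R)]$.

Now consider an entrant with tie interval $[p,q]$. She could raise her effort by an arbitrarily small amount, so (\ref{tiefree}) gives $B_i\ge(1-\eps_n)f(p)$. On the other hand, $B_i$ is at most her expected prize. Since $1+m_i(u)\ge u$, Lemma \ref{lem:risk} bounds this prize by $1+\eta$ times the average of $f$ over $[p,q]$. Put $x=(q+R)/(p+R)$. Using $f(u)\le f(p)(p+R)/(u+R)$, we obtain
\[
(1-\eps_n)f(p)\le B_i\le(1+\eta)f(p)\,\frac{\ln x}{x-1},
\]
where the fraction is read as one if $x=1$. The fraction is decreasing in $x$ and equals $\ln2$ at $x=2$, so $x<2$. Consequently $f(p)\le4f(u_i)$ and $B_i\le5f(u_i)$. The last inequality also holds for a nonparticipant. For $u_i\ge L$ it gives $B_i\le10/(Zu_i)$, and (\ref{revealed}) follows from (\ref{deviation}).
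\end{proof}

\begin{proof}{Lemma \ref{lem:twotype}}
Let all agents be loss neutral. Each is strong, with cost $c=c^{k,\eps}$, with probability $k/n$. Otherwise she is weak, with cost $c/\eps$. We construct the usual equilibrium in which types mix over adjacent intervals \citep[see][]{BG}. Define
\[
x(u)=\eps\,[h(\max\{u,k\})-h(n)]+[h(u)-h(k)]^+ .
\]
This function is continuous and strictly decreasing, with $x(n)=0$. Let a strong agent draw $u$ uniformly from $[0,k]$, and a weak agent from $[k,n]$. Each exerts effort $c^{-1}(x(u))$.

The strong type's payoff $h(u)-x(u)$ is constant on $[0,k]$ and decreasing on $[k,n]$. The weak type's payoff $h(u)-x(u)/\eps$ is increasing on $[0,k]$ and constant on $[k,n]$. Both maxima are nonnegative, and efforts above $c^{-1}(x(0))$ only add cost. This is therefore a symmetric equilibrium, and its total effort converges to $g_k(\bv)$ as $\eps\to0$.

For $k\ge2$, assigning effort $1/k$ to every strong agent is a contested plan, so $F(I)\ge1$. To bound $S(I)$, apply the same construction to the schedule $\bv'$ with $j=\lfloor k-k^{2/3}\rfloor$ equal prizes, whose expected prize function we denote by $\tilde h$. By Chebyshev's inequality, $j\tilde h(k)=O(k^{-1/3})$, and $j\tilde h(u)=1-O(k^{-1/3})$ for $u\le k-2k^{2/3}$, uniformly in $n\ge k$. Hence $\liminf_{\eps\to0}S(I)\ge g_k(\bv')\ge1-O(k^{-1/3})$, and the lemma follows.
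\end{proof}

\begin{proof}{Lemma \ref{lem:average}}
Dropping $h(k)\ge0$ and changing the order of integration,
\[
\int_{k_0}^{k_1}g_k(\bv)\frac{\dd k}k\le\int_0^{k_1}\int_{\max\{k_0,u\}}^\infty\min\{h(u),1/k\}\frac{\dd k}{k}\dd u .
\]
For $u\le k_0$, the inner integral is at most $1/k_0$, so these values of $u$ contribute at most one. For $u>k_0$, split the inner integral at $k=u\ln n$ to bound it by $h(u)\ln\ln n+1/(u\ln n)$. The second term integrates to at most one over $[k_0,k_1]$.
\end{proof}

\begin{proof}{Proposition \ref{prop:compress}}
Give all agents the parameter $\theta$ and the cost $c=c^{n,\eps}$, so that $F(I)\ge1$. Let $H(u)$ be the benefit of the rank $1+\mathrm{Binomial}(n-1,u/n)$. Let $\bar u$ solve $(1-\bar u/n)^{n-1}=1/2$; then $\bar u<2$. On $[0,\bar u]$ all cumulative rank probabilities are at least $1/2$, where $\psi_i'\ge1$. Thus $H$ decreases strictly from $v_1$ to $H(\bar u)\le v_1-\theta d_1/4<0$. Let $u_0$ be its root in this interval.

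Let each agent enter with probability $u_0/n$, draw $u$ uniformly from $[0,u_0]$, and exert effort $c^{-1}(H(u))$. Every effort in $[0,c^{-1}(v_1)]$ yields zero utility, and higher efforts yield less. This is an equilibrium with $M\le2(1/n+\eps)$. Let $\eps\to0$.
\end{proof}

\section{Equilibrium existence}
\label{app:existence}

Define the \emph{randomized Zipf schedule} as follows. After efforts are chosen, the principal draws $D\sim\mathrm{Binomial}(2R,1/2)$ and pays $f(r+D)$ to rank $r$. Total payments never exceed one, and benefits are given by the last expression for $B$ in (\ref{benefit}). The construction draws on the observation of \citet{KR} that background risk reduces aversion to additional risk.

\begin{proposition}
\label{prop:existence}
\begin{enumerate}
\item[(i)] If $\theta\le1$, every $\bv\in\mathcal V$ has an equilibrium in every environment with finitely many types.
\item[(ii)] For any fixed $\theta$ and all large $n$, the same is true of the randomized Zipf schedule. This schedule also satisfies (\ref{lower}).
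\end{enumerate}
In a symmetric environment, the equilibrium can be chosen symmetric.
\end{proposition}

\begin{proof}{Proposition \ref{prop:existence}}
Let $\Psi_\tau(\pi)$ be the benefit of type $\tau$ when each rival $j$ is ahead of her independently with probability $\pi_j$. We use the following property.
\begin{quote}
(M) $\Psi_\tau$ is nonnegative and decreasing. If $\pi\le\pi'$ and $\Psi_\tau(\pi)=\Psi_\tau(\pi')$, then $\pi$ and $\pi'$ induce the same prize lottery.
\end{quote}
In case (i), (M) holds because $\psi_i$ is strictly increasing.

\emph{Step 1: (M) holds in case (ii).} Let $\phi(x)=f(x)-f(x+1)=\int_0^1|f'(x+t)|\dd t$, to which Lemma \ref{lem:risk} applies. Let $X$ be the agent's rank plus $D$, so that $\Psi_\tau=\sum_{x\ge1}\phi(x)\psi_i(\Pr(X\le x))$. Let $Y$ be $X$ minus the indicator that rival $j$ is ahead, and let $Y'$ be an independent copy of $Y$. Then
\[
-\frac{\partial\Psi_\tau}{\partial\pi_j}=\sum_x\phi(x)\Pr(Y=x)\big[1+\theta_i(2\Pr(X\le x)-1)\big].
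\]
We have $2\Pr(X\le x)-1\ge\E\,\mathrm{sgn}(x-Y')-\Pr(Y'=x)$. Every atom of $D$, and hence of $Y'$, has mass at most $R^{-1/2}$. In addition,
\[
\E[\phi(Y)\,\mathrm{sgn}(Y-Y')]=-\tfrac12\E|\phi(Y)-\phi(Y')|\ge-\eta\,\phi(\E Y).
\]
Put $\eps_n=\theta(\eta+R^{-1/2})$. For large $n$, Jensen's inequality gives
\begin{equation}
\label{derivative}
-\frac{\partial\Psi_\tau}{\partial\pi_j}\ge(1-\eps_n)\,\phi\Big(1+R+\sum_l\pi_l\Big)>0 .
\end{equation}
Also, $\Psi_\tau>0$ as in (\ref{tiefree}). This proves (M).

\emph{Step 2: the guarantee in case (ii).} Consider any equilibrium. Since $\Psi_\tau>0$, everyone enters. Write $\pi_j(u)=\Pr(u_j<u)$. For an agent with tie interval $[p,q]$, convexity of $\psi_i$ bounds $B_i$ above by the average of $\Psi_\tau(\pi(u))$ over $[p,q]$. A slight increase in effort shows that $B_i\ge\Psi_\tau(\pi(p))$. Hence $\Psi_\tau(\pi(u))$ is constant on the interval, and $B_i=\Psi_\tau(\pi(u_i))$. Integrating (\ref{derivative}) and using (\ref{deviation}), we obtain, for $s<m_i(u_i)$,
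\[
c_i(y(s))\ge(1-\eps_n)\int_s^{m_i(u_i)}\phi(1+R+x)\dd x .
\]
This gives (\ref{C2}) with $\kappa=1/2$ and $\delta=\phi(R+2)/4$, so $1/\delta=O(R^3L)$. Since $\phi(1+R+x)\ge1/[Z(x+3R)^2]$ for $R\ge2$, it also gives (\ref{revealed}), whose right-hand side is negative for $s\ge m_i(u_i)$. The derivation of (\ref{lower}) now applies without change.

\emph{Step 3: (M) implies existence.} We take a limit of finite games, in the manner of \citet{DM}. Require entry, and restrict effort to a finite grid in $[0,\bar e]$, where every type's cost at $\bar e$ exceeds one. The utility of each action is continuous in the rivals' strategies. Kakutani's theorem therefore gives an equilibrium, which can be taken symmetric if the environment is. Let the mesh tend to zero along a subsequence on which strategies converge weakly to a profile $\sigma$ and the utility of each type $\tau$ of each agent converges to some $\omega_\tau$.

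Let $\pi^+(e)$ be the vector of probabilities that rivals exceed effort $e$ under $\sigma$. If $e<\bar e$ is not an atom of $\sigma$, then utilities at grid points approaching $e$ converge to $\Psi_\tau(\pi^+(e))-c_\tau(e)$. Therefore
\begin{equation}
\label{limit}
\Psi_\tau(\pi^+(e))-c_\tau(e)\le\omega_\tau ,
\end{equation}
with equality if $e$ is also in the support of $\sigma_\tau$. By right continuity, (\ref{limit}) holds for all $e<\bar e$. In particular $\omega_\tau\ge0$, so (\ref{limit}) also holds for $e\ge\bar e$. By convexity of $\psi_i$ and (M), the benefit at a tie is at most $\Psi_\tau(\pi^+(e))$. Thus no action yields more than $\omega_\tau$ against $\sigma$.

It remains to show that an atom $e$ of $\sigma_\tau$ yields exactly $\omega_\tau$. Choose intervals that shrink to $e$ so slowly that every type's probabilities of playing above, inside, and below the interval converge to her probabilities under $\sigma$ of playing above, at, and below $e$. Consider any type $\tau$ with an atom at $e$, and condition on her playing inside the interval. Her benefit converges to $\omega_\tau+c_\tau(e)\ge\Psi_\tau(\pi^+(e))$. Her expected benefit is also at most $\E\Psi_\tau(\pi(u_i))$, with positions computed in the grid game, and every limit law of $\pi(u_i)$ is supported on $\{\pi\ge\pi^+(e)\}$. By (M), equality holds in (\ref{limit}), and her expected prize converges to the expected prize from winning all ties at $e$.

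The total prize paid to agents inside the interval does not depend on their order. Its expectation therefore converges to the expected total paid to agents at $e$ under $\sigma$ with uniform tie-breaking. It follows that the agents' expected losses from uniform tie-breaking at $e$, relative to winning all ties, sum to zero. Each loss is nonnegative, so each is zero almost surely. The benefit at $e$ is thus $\Psi_\tau(\pi^+(e))$, and $\sigma$ is an equilibrium.
\end{proof}

\end{document}
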